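\documentclass[12pt]{amsart}
\usepackage[a4paper,width=160mm,height=245mm,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\parskip=\smallskipamount

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
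\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Smooth analytic cycles in $q$-complete manifolds]
{Smooth analytic cycles in $q$-complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $q$-complete complex manifold of dimension $n$, and let $k\ge q$. We prove that a class in $H^{2k}(X;\Z)$ is dual to a closed embedded complex submanifold if and only if it is induced from the Thom space $MU(k)$. This applies to a fixed multiple of every class, and to every class when $2k\ge n+q-3$. For $1\le k<q<n$ the Hodge conjecture fails, even with compact domains, singular cycles and rational coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed complex subvariety of codimension $k$ in a complex manifold $X$ has a fundamental class in $H^{2k}(X;\Z)$. The classes of locally finite linear combinations of such subvarieties are called \emph{analytic}. When $X$ is projective, the Hodge conjecture predicts which rational classes are analytic. A finer question asks which classes belong to \emph{nonsingular} subvarieties. We answer this question for $q$-complete manifolds in every codimension $k\ge q$.

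Our starting point is a theorem of Forstneri\v c, Smrekar and Sukhov \cite{FSS} on compact $q$-complete domains $M$ of dimension $n>q$. They proved that, in the top degree $2k=n+q-1$, every class in $H^{2k}(M;\Z)$ is dual to an integral combination of complex submanifolds with boundaries in $\partial M$. The submanifolds are embedded if $q>1$ and immersed if $q=1$. They asked what happens in lower degrees.

There is a necessary topological condition, due to Thom \cite{Thom}. Let $MU(k)$ be the Thom space of the universal complex vector bundle of rank $k$, and let $U_k\in H^{2k}(MU(k);\Z)$ be its Thom class. We call $u\in H^{2k}(Y;\Z)$ \emph{realizable} if $u=f^*U_k$ for a continuous map $f\colon Y\to MU(k)$. The class of a complex submanifold is realizable because its normal bundle is complex. Our first result says that there is no other obstruction.

\begin{theorem}\label{th:domain}
Let $M$ be a compact $q$-complete domain in a complex manifold of dimension $n$, and let $k\ge q$. A class $u\in H^{2k}(M;\Z)$ is Poincar\'e dual to an embedded complex submanifold $Z\subset M$ of codimension $k$, transverse to $\partial M$ and with smooth boundary $\partial Z\subset\partial M$, if and only if $u$ is realizable. In particular, such a submanifold exists in each of the following cases:
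\begin{itemize}
\item[\rm (a)] $2k\ge n+q-3$ and $u$ is arbitrary;
\item[\rm (b)] $u=c_k(E)$ for a topological complex vector bundle $E$ of rank $k$;
\item[\rm (c)] $u$ is divisible by a certain integer $N(n)>0$ depending only on $n$.
\end{itemize}
\end{theorem}

If $q<n$ and $2k=n+q-1$, then $k\ge q$. Thus (a) contains the theorem quoted above. It also replaces the linear combination by one embedded submanifold with coefficient one. By (c), every class in $H^{2k}(M;\Q)$ with $k\ge q$ is a positive rational multiple of the class of a complex submanifold. Our submanifolds may be disconnected or empty.

We use the same terminology as \cite{FSS}. A smooth real function $\rho$ on an $n$-dimensional complex manifold is \emph{$q$-convex}, where $1\le q\le n$, if its Levi form $\cL\rho$ has at most $q-1$ nonpositive eigenvalues at each point. A manifold with a $q$-convex exhaustion function is \emph{$q$-complete}; for $q=1$ these are the Stein manifolds. A \emph{compact $q$-complete domain} is a compact set $M=\{\rho\le0\}$, where $\rho$ is $q$-convex near $M$ and has $0$ as a regular value. By Morse theory, all these spaces are homotopy equivalent to CW complexes of dimension at most $n+q-1$.

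For open manifolds we need no finiteness assumption. The following result concerns singular cohomology itself, whereas \cite{FSS} treats the inverse limit of the cohomology groups of compact subdomains.

\begin{theorem}\label{th:open}
Let $X$ be a $q$-complete manifold of dimension $n$, and let $k\ge q$. A class $u\in H^{2k}(X;\Z)$ is dual to a closed complex submanifold $Z\subset X$ if and only if it is realizable. This holds in the cases {\rm (a)--(c)} above, and $Z$ can always be chosen Stein.
\end{theorem}

Both theorems follow from an Oka principle for submanifolds. The notion of cobordism that it uses is recalled in Section \ref{sec:top}.

\begin{theorem}\label{th:main}
Let $X$ be a $q$-complete manifold, and let $k\ge q$. Every properly embedded smooth submanifold of real codimension $2k$ in $X$, with a complex structure on its normal bundle, is cobordant in $X\times[0,1]$ to a closed complex submanifold which is Stein.
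\end{theorem}

The range $k\ge q$ cannot be enlarged, even if we allow singular cycles, rational coefficients of either sign, and only classes of type $(k,k)$.

\begin{proposition}\label{prop:sharp}
For any integers $1\le k<q<n$ there are a compact $q$-complete domain $M$ of dimension $n$ and a holomorphic vector bundle $E$ of rank $k$ near $M$ such that $c_k(E)\in H^{2k}(\mathring M;\Q)$ is not the class of an analytic cycle with rational coefficients.
\end{proposition}

Hence, for $q<n$ and $k\ge1$, the rational Hodge conjecture holds in degree $2k$ on all compact $q$-complete domains of dimension $n$ exactly when $k\ge q$, and it then holds with smooth cycles.

Let us compare these results with earlier work. On Stein manifolds the rational theory is classical; see Atiyah and Hirzebruch \cite{AH}, Buh\v staber \cite{Bu}, and Cornalba and Griffiths \cite{CG}. It rests on the Oka--Grauert principle, which yields cases (b) and (c) for $q=1$ by taking zero sets of generic holomorphic sections. For $q>1$ this principle fails, and there may be no nonconstant holomorphic functions. The method of \cite{FSS} uses instead the proper holomorphic maps of Drinovec Drnov\v sek and Forstneri\v c \cite{DF}. It gives cycles parametrized by balls, and we have no such control of the complex structure. However, it obtains embeddings by general position, which requires $2k>n$. In our theorems $n$ may be arbitrarily large compared with $k$.

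The proof of Theorem \ref{th:main} has three parts.

First, we concentrate the failure of plurisubharmonicity on small convex sets, which we call plates. Theorem \ref{th:plates} gives an exhaustion function that is strongly plurisubharmonic outside a family of plates, \emph{at most $q-1$ of which pass through any point}. All our submanifolds will avoid the plates. Labyrinths of disjoint convex sets have been used for a different purpose, the construction of complete submanifolds; see Alarc\'on, Globevnik and L\'opez \cite{AGL}.

Second, we prove a Runge theorem for submanifolds of codimension $k$ that avoid $k-1$ polynomially convex sets. Each set is kept away by one of $k$ local equations, and the last equation can be varied freely. This is the main use of the inequality $k\ge q$. The argument borrows composed sprays and their localization from Gromov \cite{Gromov}. It also uses Kusakabe's device \cite[Section 2]{Ku} of approximating on two disjoint convex sets, and Forstneri\v c's splitting lemma \cite{F2003}.

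Third, we convert smooth data into holomorphic data. We place them on the totally real graph of $x\mapsto\bar x$ and enlarge a thin tube around this graph without meeting critical points. The resulting local theorem is globalized by the bump method (compare Henkin and Leiterer \cite{HL}). No handles have to be attached.

Our construction does not control the topology of $Z$, and we leave the following open.

\begin{problem}
Assume that $X$ is connected and $q\le k<n$. Can the submanifold in Theorem \ref{th:open} be chosen connected?
\end{problem}

\section{Topological preliminaries}\label{sec:top}

Fix $k\ge1$. A \emph{normally complex submanifold} of a smooth manifold $Y$ is a properly embedded smooth submanifold $\Sigma$ of real codimension $2k$, together with a complex structure on its normal bundle. Locally it is the zero set of a smooth map $F$ to $\C^k$ which is transverse to $0$ and induces this structure. Such submanifolds pull back under transverse maps. If $Y$ is a complex manifold, we call $\Sigma$ \emph{complex} on an open set if there it is a complex submanifold with its natural normal structure.

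We write $\Sigma_\nu\to\Sigma$ on an open set if local defining maps can be chosen so that $F_\nu\to F$ in $\cC^\infty$. A statement about a sequence holds \emph{near} a compact set if it holds, for all large $\nu$, on a neighborhood independent of $\nu$. A sequence \emph{avoids} a set $\Gamma$ \emph{uniformly} if, for large $\nu$, its terms miss a fixed neighborhood of $\Gamma$.

A \emph{cobordism} over $Y$ is a normally complex submanifold $W\subset Y\times[0,1]$ transverse to the two ends. Its ends are denoted by $W_0,W_1\subset Y$. It avoids $\Gamma\subset Y$ if it misses $\Gamma\times[0,1]$. After reparametrizing $[0,1]$, a cobordism is a product near its ends, so cobordisms can be concatenated. The two ends define the same class in $H^{2k}(Y;\Z)$. By the Pontryagin--Thom construction \cite{Thom}, the realizable classes are exactly the classes of normally complex submanifolds.

\begin{lemma}\label{lem:patch}
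Let $K\subset Y$ be compact. Let $\Sigma_\nu$ be normally complex submanifolds of $Y$, and let $\Sigma'_\nu$ be such submanifolds near $K$. Suppose that both sequences converge to $\Sigma$ near $K$. Then, for large $\nu$, there are cobordisms from $\Sigma_\nu$ to submanifolds $\Sigma''_\nu$ which equal $\Sigma'_\nu$ near $K$. They are products outside an arbitrarily small compact neighborhood of $K$, near which they converge to $\Sigma\times[0,1]$. If $\Sigma'_\nu$ is also defined and equal to $\Sigma_\nu$ near a compact set $B$, then $\Sigma''_\nu=\Sigma'_\nu$ near $K\cup B$.
\end{lemma}

\begin{proof}
Fix a tubular neighborhood of $\Sigma$. Near $K$, the submanifold $\Sigma_\nu$ is the graph of a section $s_\nu\to0$ of the normal bundle of $\Sigma$, and this identifies the two normal bundles. If $J$ is the normal structure of $\Sigma$, then that of $\Sigma_\nu$ is $(1+a_\nu)J(1+a_\nu)^{-1}$ for a unique small $J$-antilinear endomorphism $a_\nu$. Let $(s'_\nu,a'_\nu)$ describe $\Sigma'_\nu$ in the same way. Take a cutoff function $\chi$ on $\Sigma$ equal to one near $K\cap\Sigma$. The pairs
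$(1-\tau\chi)(s_\nu,a_\nu)+\tau\chi\,(s'_\nu,a'_\nu)$, $\tau\in[0,1]$,
describe the required cobordisms.
\end{proof}

\begin{lemma}\label{lem:avoid}
Every smooth manifold $X$ has an open cover $\cU$ with the following property. Let $\{\Gamma_j\}$ be a locally finite family of compact sets, each contained in a member of $\cU$, such that no point lies in more than $k-1$ of them. Then every normally complex submanifold $\Sigma\subset X$ is cobordant to one that avoids $\Gamma=\bigcup_j\Gamma_j$.
\end{lemma}

\begin{proof}
Embed $X$ properly in $\R^N$, with a tubular retraction $r\colon T\to X$. Let $\cU$ consist of the open sets $V\subset X$ with $\diam V<\dist(V,\R^N\setminus T)$. Enlarge the $\Gamma_j$ to a locally finite family of sets $V_j\in\cU$ with the same bound on the multiplicity. Choose points $a_j\in V_j$ and smooth functions $\chi_j\ge0$ supported in $V_j$, with $\sum\chi_j\le1$ and with equality on $\Gamma$. Put
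\[
 g(x,\tau)=r\Bigl(x+\tau\sum\nolimits_j\chi_j(x)(a_j-x)\Bigr),\qquad \tau\in[0,1].
\]
Then $g(\cdot,0)=\id$, and $g(\cdot,1)$ maps $\Gamma$ into a countable union of smooth simplices of dimension less than $k$. After an isotopy, $\Sigma$ is transverse to $g$, to $g(\cdot,1)$, and to these simplices. It then misses the simplices, and $g^{-1}(\Sigma)$ is the desired cobordism.
\end{proof}

The next proposition is standard; the argument is that of \cite[Chapter II]{Thom}.

\begin{proposition}\label{prop:real}
Let $Y$ be homotopy equivalent to a CW complex of dimension at most $d$.
\begin{itemize}
\item[\rm (a)] If $d\le2k+2$, every class in $H^{2k}(Y;\Z)$ is realizable.
\item[\rm (b)] The class $c_k(E)$ of a complex vector bundle $E\to Y$ of rank $k$ is realizable.
\item[\rm (c)] There is an integer $N=N(k,d)>0$ such that, for every $u\in H^{2k}(Y;\Z)$, the class $Nu$ has the form in {\rm (b)}.
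\end{itemize}
\end{proposition}

\begin{proof}
(a) We have $MU(1)=K(\Z,2)$, so let $k\ge2$. Apart from the base point, $MU(k)$ has one cell in each of the dimensions $2k$ and $2k+2$, and its other cells have dimension at least $2k+4$. Since $Sq^2U_k=c_1U_k\ne0$ modulo $2$, the second cell kills $\pi_{2k+1}(S^{2k})=\Z/2$. Hence the homotopy fibre of $U_k\colon MU(k)\to K(\Z,2k)$ is $(2k+1)$-connected, and every map $Y\to K(\Z,2k)$ lifts.

(b) The zero section $BU(k)\to MU(k)$ pulls $U_k$ back to $c_k$.

(c) The map $(c_1,\dots,c_k)\colon BU(k)\to\prod_{i\le k}K(\Z,2i)$ is a rational equivalence of simply connected spaces of finite type. Its homotopy fibre therefore has finite homotopy groups. We try to lift the inclusion of the factor $K(\Z,2k)$ through its Moore--Postnikov tower. Each obstruction is a cohomology class of positive degree on $K(\Z,2k)$ with finite coefficients. Such a class is killed by the self-map given by multiplication with a suitable positive integer. Indeed, the telescope of these self-maps is $K(\Q,2k)$, whose reduced homology with finite coefficients vanishes, and the homology groups involved are finite. Thus a multiple of the inclusion lifts through the first $d$ stages. After pulling back to $Y$, no further obstructions remain.
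\end{proof}

\section{Analytic and geometric preliminaries}\label{sec:an}

From now on a \emph{submanifold}, without further qualification, is a closed complex submanifold of codimension $k$ in an open set. We refer to \cite{Fbook} for basic Stein theory, including Cartan's theorems and the Oka--Weil theorem for coherent sheaves.

A \emph{Stein compact} is a compact set with a basis of Stein neighborhoods. We call two compact sets $A,B$ in a complex manifold $X$ a \emph{Cartan pair} if $A\cup B$ is a Stein compact and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$.

\begin{theorem}[Forstneri\v c {\cite[Theorem 4.1]{F2003}}]\label{th:split}
Let $(A,B)$ be a Cartan pair in $X$ and $V$ an open neighborhood of $A\cap B$. There are open sets $A'\supset A$ and $B'\supset B$ with the following property. Every injective holomorphic map $\gamma\colon V\to X$ which is uniformly close enough to the identity satisfies $\gamma=\beta\circ\alpha^{-1}$ on a fixed neighborhood of $A\cap B$. Here $\alpha\colon A'\to X$ and $\beta\colon B'\to X$ are injective holomorphic maps, which tend to the identity when $\gamma$ does.
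\end{theorem}

\begin{lemma}\label{lem:glue}
Let $(A,B)$ be a Cartan pair, and let $Z'_\nu$ and $Z''_\nu$ be submanifolds near $A$ and near $B$, respectively. Assume that both sequences are defined, and have the same limit, on a Stein neighborhood $V$ of $A\cap B$ contained in a chart. Then there are submanifolds $Z_\nu$ near $A\cup B$ such that
\[
 Z_\nu=\alpha_\nu^{-1}(Z'_\nu)\ \text{ near }A,\qquad
 Z_\nu=\beta_\nu^{-1}(Z''_\nu)\ \text{ near }B,
\]
where the holomorphic maps $\alpha_\nu$ and $\beta_\nu$ tend to the identity near $A$ and near $B$, respectively.
\end{lemma}

In particular, gluing preserves uniform avoidance. It also preserves the limit of either sequence near any compact subset of $A$ or $B$ where that limit exists.

\begin{proof}
Let $Z\subset V$ be the common limit, and let $V'\Subset V$ be a Stein neighborhood of $A\cap B$. By the Docquier--Grauert theorem, a neighborhood of $Z$ retracts holomorphically onto $Z$. For large $\nu$, the restriction of the retraction to $Z'_\nu$ has an inverse $x\mapsto x+e_\nu(x)$ over $Z\cap V'$, and $e_\nu\to0$. By Cartan's extension theorem and the open mapping theorem, the $e_\nu$ have holomorphic extensions to $V'$ that tend to zero locally uniformly. The preimage of $Z'_\nu$ under $\gamma'_\nu=\id+e_\nu$ contains $Z$ and converges to $Z$. Hence it equals $Z$ near $A\cap B$.

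Define $\gamma''_\nu$ likewise, and write $\gamma''_\nu\circ(\gamma'_\nu)^{-1}=\beta_\nu\circ\alpha_\nu^{-1}$ by Theorem \ref{th:split}. Then $\alpha_\nu^{-1}(Z'_\nu)=\beta_\nu^{-1}(Z''_\nu)$ near $A\cap B$.
\end{proof}

\begin{defn}
A subset of $\C^m$ is \emph{admissible} if it is a union of $k-1$ compact polynomially convex sets, some of which may be empty.
\end{defn}

The next lemma gives many deformations of a submanifold that are defined for all values of a complex parameter and stay away from an admissible set.

\begin{lemma}\label{lem:pencil}
Let $U\subset\C^m$ be open and convex, $Z\subset U$ a submanifold, $\Gamma\subset U\setminus Z$ an admissible set, and $K\subset U$ a compact convex set. There are finitely many submanifolds $\cZ_j\subset U\times\C$, and holomorphic maps $G_j(x,\lambda)$ from a neighborhood of $K\times\{0\}$ to $U$, such that:
\begin{itemize}
\item[\rm (i)] all $\cZ_j$ lie in $H\times\C$, where $H$ is closed in $U$ and disjoint from $\Gamma$;
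\item[\rm (ii)] $G_j(x,0)=x$, and $G_j^{-1}(Z)=\cZ_j$ near $K\times\{0\}$;
\item[\rm (iii)] the vectors $\partial_\lambda G_j(x,0)$ span $\C^m$ for every $x\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_1\cup\dots\cup\Gamma_{k-1}$, and let $\cI$ be the ideal sheaf of $Z$. Fix $a\in Z$ and $\xi\in\C^m\setminus T_aZ$. Choose a $k$-tuple $F=(f_1,\dots,f_k)$ of sections of $\cI$ over $U$ such that $dF_a$ has rank $k$ and $dF_a(\xi)=e:=(0,\dots,0,1)$.

For $i<k$, the constant $1$ is a section of $\cI$ near $\Gamma_i$. Approximate it on $\Gamma_i$ by a global section $g_i$, and replace $f_i$ by $f_i+g_i^2(1-f_i)$. This does not change $dF_a$, and now $f_i$ has no zeros on $\Gamma_i$. Hence the set $H_F=\{f_1=\dots=f_{k-1}=0\}$ contains $Z$ and misses $\Gamma$.

The coherent ideal $(f_1,\dots,f_k):\cI$ has a global section which is nonzero at $a$. Multiplying it by a suitable $k\times k$ minor of $dF$, we obtain $c\in\cO(U)$ such that
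\[
 c(a)\ne0,\qquad c\,\cI\subset(f_1,\dots,f_k),\qquad dF\text{ has rank $k$ on }\{c\ne0\}.
\]
Then
\[
 \cZ^\circ=\{(x,\lambda): c(x)\ne0,\ F(x)=\lambda c(x)^3e\}
\]
is a submanifold of $\{c\ne0\}\times\C$. It meets $\{\lambda=0\}$ transversely in $Z\cap\{c\ne0\}$.

We examine its closure near a point $(b,\lambda_0)$ with $c(b)=0$. Let $g$ be a local defining map of $Z$ at $b$, with values in $\C^k$; if $b\notin Z$, take a nonzero constant. We have $cg=RF$ for a holomorphic matrix $R$. Thus $\cZ^\circ$ is locally contained in
\[
 S=\{(x,\lambda): g(x)=\lambda c(x)^2R(x)e\}.
\]
If $b\notin Z$, then $S$ is empty near $(b,\lambda_0)$. Let $b\in Z$. Since $c^2$ vanishes to second order at $b$, the set $S$ is a submanifold near $(b,\lambda_0)$, transverse to $\{\lambda=\lambda_0\}$. We may assume that it is connected. Then $S\cap\{c\ne0\}$ is either empty, or connected and dense in $S$. The set $\cZ^\circ$ is closed in it, and is also open in it because the dimensions agree. So the closure of $\cZ^\circ$ is locally either $S$ or empty.

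If $c$ vanishes identically on the component $Z'$ of $Z$ through $b$, then $S=Z'\times\C$ locally, and the closure of $\cZ^\circ$ misses $Z'\times\C$. Add all these products $Z'\times\C$ to the closure. We obtain a submanifold $\cZ\subset U\times\C$ which lies in $H_F\times\C$ and meets $\{\lambda=0\}$ transversely in $Z$. The vector $(c(a)^3\xi,1)$ is tangent to $\cZ$ at $(a,0)$.

Near $K\times\{0\}$ there is a holomorphic vector field tangent to $\cZ$ of the form $\partial_\lambda+v(x,\lambda)$, with $v$ taking values in $\C^m$. Indeed, such fields exist locally by transversality, and Theorem B patches them. Flowing from $(x,\lambda)$ for time $-\lambda$, we reach a point $(G(x,\lambda),0)$. The map $G$ satisfies (ii), and $\partial_\lambda G(a,0)\equiv-c(a)^3\xi$ modulo $T_aZ$.

We may also take $\cZ=Z\times\C$, with $G$ the flow of any holomorphic vector field on $U$ tangent to $Z$. By Theorem A, these fields span $T_xZ$ for $x\in Z$ and span $\C^m$ for $x\notin Z$. Since $K$ is compact, finitely many pairs $(\cZ,G)$ of the two kinds satisfy (iii). Let $H$ be the union of $Z$ and the sets $H_F$ that occur.
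\end{proof}

We now come to the geometric result that reduces $q$-convexity to an avoidance problem.

\begin{theorem}\label{th:plates}
Let $X$ be a $q$-complete manifold of dimension $n$, and let $\cU$ be an open cover of $X$. There are a smooth exhaustion function $\psi$ on $X$ and a locally finite family of compact sets, called \emph{plates}, with union $\Gamma$, such that:
\begin{itemize}
\item[\rm (a)] each plate lies in a member of $\cU$ and has the form $\{|x|\le2,\ |x_1-c|\le\delta\}$ in some holomorphic coordinates;
\item[\rm (b)] no point lies in more than $q-1$ plates;
\item[\rm (c)] $\psi$ is strongly plurisubharmonic at every point of $X\setminus\mathring\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $X$ is connected. In this proof $C$ denotes constants that depend only on $n$. We shall choose a small number $d>0$, also depending only on $n$, and we put $\delta=d^{\,q+2}$.

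\emph{Step 1: a metric and a covering.} Let $\rho$ be a $q$-convex exhaustion. For a continuous hermitian metric $h$, let $S$ be the endomorphism representing $\cL\rho$, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. Then $\lambda_q>0$, and a conformal change makes $\lambda_q=2$. Next replace $h$ by $h(f(S)\,\cdot,\cdot)$, where $f(\lambda)=\max\{1,-\lambda\}$. This gives
\[
 \lambda_1\ge-1,\qquad \lambda_q=2\qquad\text{on }X.
\]

Fix a locally finite cover of $X$ by compact subsets of charts. For each $a\in X$, take one of these sets containing $a$. An affine change of its chart gives coordinates $z^a$, centered at $a$, in which $h=\sum|dz^a_i|^2$ and $\cL\rho=\sum\lambda_i(a)|dz_i^a|^2$ at $a$.

Let $\eta>0$ be a function on $X$ with Lipschitz constant at most $1/100$ for the distance of $h$. Such functions exist below any positive continuous function. Choose a maximal family of points $a_j$ for which the metric balls of radii $\eta_j/4$, where $\eta_j=\eta(a_j)$, are disjoint. Put
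\[
 x^j=z^{a_j}/\eta_j,\qquad B_j=\{|x^j|\le2\}.
\]
Let $P$ be the set of pairs $p=(j,i)$ with $\lambda_i(a_j)<1$. For such a pair write $B_p=B_j$ and $w_p=x_i^j$. If $\eta$ is small enough, the following hold.
\begin{itemize}
\item[(1)] The sets $\{|x^j|<1\}$ cover $X$. The family $\{B_j\}$ is locally finite and refines $\cU$. Each $B_j$ meets at most $C$ sets $B_l$, and for these $1/2\le\eta_l/\eta_j\le2$.
\item[(2)] On $B_j$ we have $\eta_j^2|dx^j|^2\le2h$ and
$\cL\rho+2\eta_j^2\sum_{i:(j,i)\in P}|dx^j_i|^2\ge h/2$.
\item[(3)] If $B_{p_1}\cap\dots\cap B_{p_q}\ne\emptyset$, there are $t_0,\dots,t_q\in\C$ with $\max_{\mu\ge1}|t_\mu|=1$ such that $|\sum_{\mu\ge1}t_\mu w_{p_\mu}-t_0|<\delta$ on this intersection.
\end{itemize}
Property (1) follows from maximality and a comparison of volumes, and (2) follows by continuity.

To prove (3), let $B_{p_1}=B_j$. Write $o(1)$ for quantities that tend to zero with $\eta$, uniformly on compact subsets of $X$. On $B_j$, the function $w_{p_\mu}$ differs by $o(1)$ from an affine function $b_0+\sum b_ix_i^j$. Its differential at the center of $B_{p_\mu}$ is an eigencovector of $S$ with an eigenvalue $\lambda<1$. Continuity of $S$ gives $(\lambda_i(a_j)-\lambda)b_i=o(1)$, so $b_i=o(1)$ for $i\ge q$. Thus, up to $o(1)$, the $q$ functions $w_{p_\mu}$ are affine functions of the $q-1$ variables $x_1^j,\dots,x_{q-1}^j$. A nontrivial linear combination of $q$ such functions is constant, and (3) follows.

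\emph{Step 2: the plates.} Let $\Lambda=\Z+\mathrm{i}\Z$. Given numbers $c_p$ in the square $[0,d]^2\subset\C$, we take as plates the nonempty sets
\[
 \{x\in B_p: |w_p(x)-c_p-l|\le\delta\},\qquad p\in P,\quad l\in d\Lambda.
\]
For small $d$ only values with $|l|\le3$ occur, and plates with the same $p$ are disjoint. Property (a) is clear.

For each set of $q$ distinct indices $p_1,\dots,p_q$ as in (3), fix the numbers $t_\mu$. If $q$ plates with these indices have a common point, then
\begin{equation}\label{eq:bad}
 \Bigl|\sum_{\mu=1}^q t_\mu(c_{p_\mu}+l_\mu)-t_0\Bigr|<(q+1)\delta
 \quad\text{for some } l_\mu\in d\Lambda,\ |l_\mu|\le3.
\end{equation}
Choose the $c_p$ independently and uniformly at random. There are at most $Cd^{-2q}$ choices of $(l_\mu)$, and some $t_\mu$ with $\mu\ge1$ has modulus one. So the event \eqref{eq:bad} has probability at most $Cd^{-2q}(\delta/d)^2=Cd^2$. By (1), it shares a variable with at most $C$ other such events.

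We apply the Lov\'asz local lemma \cite{EL}. It says that finitely many events can be avoided simultaneously if each is independent of the family of all but at most $D$ of the others and has probability at most $1/(4D)$, where $D\ge1$. For small $d$, we can therefore avoid any finite set of the events \eqref{eq:bad}. These events are open subsets of the compact product of the squares, so we can avoid all of them. This proves (b).

\emph{Step 3: the function.} Let $G\ge0$ be a Green function of the torus $\C/\Lambda$. Thus $G$ is periodic, $G_{w\bar w}=\pi/2$ off $\Lambda$, and $G+\log\dist(\cdot,\Lambda)$ is bounded. Where $\dist(w,d\Lambda)\ge\delta/2$, put
\[
 \Theta(w)=2(q+1)\,d^2\exp\frac{G(w/d)}{q+1}.
\]
Since $d/\delta=d^{-(q+1)}$, on this set we have
\begin{equation}\label{eq:Theta}
 0<\Theta\le Cd,\qquad \Theta\,(\log\Theta)_{w\bar w}\ge\pi>2.
\end{equation}
Extend $\Theta$ to a smooth positive function on $\C$. Fix a cutoff function $\chi$ supported in $\{|x|<2\}\subset\C^n$ and equal to one on $\{|x|\le1\}$. Set
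\[
 \psi=\rho+\sum_{p=(j,i)\in P}\eta_j^2\,\phi_p,\qquad \phi_p=\chi(x^j)^2\,\Theta(w_p-c_p).
\]
This is an exhaustion, because $\psi\ge\rho$.

Consider a point outside $\mathring\Gamma$. If $\chi(x^j)>0$ there, then $\dist(w_p-c_p,d\Lambda)\ge\delta$, so \eqref{eq:Theta} applies. We also have $\cL\phi_p\ge\phi_p\,\cL\log\phi_p$ and $\chi^2\cL\log\chi^2=2\chi\cL\chi-2|\partial\chi|^2$. Hence
\[
 \cL\phi_p\ge2\chi(x^j)^2|dw_p|^2-Cd\,|dx^j|^2 .
\]
The same inequality holds where $\chi(x^j)=0$, since $\phi_p$ has a minimum there. Summing and using (1) and (2), we get $\cL\psi\ge(1/2-Cd)h$. This proves (c) for small $d$.
\end{proof}

\section{Approximation of submanifolds avoiding an admissible set}\label{sec:approx}

The goal of this section is Theorem \ref{th:local}, a local version of Theorem \ref{th:main}. We begin by extending a submanifold across a real hyperplane.

\begin{proposition}\label{prop:convex}
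Denote the points of $\C^m$ by $(y,\zeta)\in\C^{m-1}\times\C$. Let $L\subset\C^m$ be compact and convex, and let $K=L\cap\{\Re\zeta\le a\}$. Assume that there is a $\zeta_0\in\C$ such that $(y,\zeta_0)\in K$ whenever $(y,\zeta)\in L$. Let $\Gamma=\Gamma'\times\C$, with $\Gamma'$ admissible. Then every submanifold $Z$ near $K$ which avoids $\Gamma$ is the limit, near $K$, of submanifolds near $L$ which avoid $\Gamma$ uniformly.
\end{proposition}

\begin{proof}
We may assume that $a=0$ and that $Z$ is closed in a convex open set $U\supset K$. Choose a compact convex neighborhood $K^+\subset U$ of $K$. Lemma \ref{lem:pencil}, applied to $K^+$ and $\Gamma\cap K^+$, gives a set $H$ and pairs $(\cZ_j,G_j)$ for $j=1,\dots,J$.

The maps
\[
 \pi_\tau(y,\zeta)=\bigl(y,(1-\tau)\zeta+\tau\zeta_0\bigr),\qquad \tau\in[0,1],
\]
send $K$ into $K$ and $\Gamma$ into $\Gamma$, and $\pi_1(L)\subset K$. Choose $\epsilon>0$ so small that they all send $L'=L\cap\{\Re\zeta\le\epsilon\}$ into the interior of $K^+$. Then move $\zeta_0$ slightly, so that this remains true, $\pi_1(L)$ stays in the interior of $K^+$, and $\{\zeta=\zeta_0\}$ is transverse to $Z$. Now every $\pi_\tau$ is transverse to $Z$, and $\pi_\tau(L'\cap\Gamma)$ misses $H$.

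We break this homotopy into steps that use one $G_j$ at a time. For small $\lambda\in\C^J$ put
\[
 G(x,\lambda)=G_J\bigl(\cdots G_2(G_1(x,\lambda_1),\lambda_2)\cdots,\lambda_J\bigr).
\]
The differential $\partial_\lambda G(x,0)$ is surjective near $K^+$, so it has a holomorphic right inverse there. The inverse function theorem gives a holomorphic map $\lambda(x,x')$, defined near the diagonal of $K^+\times K^+$, with $\lambda(x,x)=0$ and $G(x,\lambda(x,x'))=x'$. Apply this to $x=\pi_\tau$ and $x'=\pi_{\tau'}$, for consecutive points $\tau,\tau'$ of a fine subdivision of $[0,1]$. We obtain holomorphic maps $\Phi_0=\id,\Phi_1,\dots,\Phi_N=\pi_1$ and small holomorphic functions $\phi_i$, all defined near $L'$, such that
\[
 \Phi_i=G_{j_i}(\Phi_{i-1},\phi_i),\qquad i=1,\dots,N.
\]
Each $\Phi_i$ is as close as we wish to some $\pi_\tau$ on a fixed neighborhood of $L'$. We may thus assume that $\Phi_i$ is transverse to $Z$ near $L'$ and that $\Phi_i(L'\cap\Gamma)\cap H=\emptyset$. Put $Z^i=\Phi_i^{-1}(Z)$. By Lemma \ref{lem:pencil}(ii),
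\begin{equation}\label{eq:two}
 Z^{i-1}=(\Phi_{i-1},0)^{-1}(\cZ_{j_i}),\qquad Z^{i}=(\Phi_{i-1},\phi_i)^{-1}(\cZ_{j_i}),
\end{equation}
and both maps in \eqref{eq:two} are transverse to $\cZ_{j_i}$. Note that $Z^0=Z$, while $Z^N=\pi_1^{-1}(Z)$ is defined near all of $L$ and avoids $\Gamma$.

Let $\delta=\epsilon/(2N+1)$, and consider the disjoint convex slabs
\[
 C_i=L\cap\{2i\delta\le\Re\zeta\le(2i+1)\delta\},\qquad i=0,\dots,N.
\]
The union of two disjoint compact convex sets is polynomially convex. So, for $1\le i\le N$, there are polynomials $p_{i,\nu}$ that converge to $0$ near $C_{i-1}$ and to $\phi_i$ near $C_i$. By Sard's theorem, there are vectors $e_{i,\nu}\to0$ in $\C^{m+1}$ such that the maps $(\Phi_{i-1},p_{i,\nu})+e_{i,\nu}$ are transverse to $\cZ_{j_i}$. Let $T_{i,\nu}$ be the preimages of $\cZ_{j_i}$.

Since $\cZ_{j_i}$ is closed in $U\times\C$, the $T_{i,\nu}$ are submanifolds near $L'$, however large the polynomials become between the slabs. They avoid $\Gamma$ uniformly, because $\cZ_{j_i}\subset H\times\C$. By \eqref{eq:two}, they converge to $Z^{i-1}$ near $C_{i-1}$ and to $Z^i$ near $C_i$.

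Take $Z$ near $L\cap\{\Re\zeta\le\delta\}$, then $T_{i,\nu}$ near $L\cap\{(2i-2)\delta\le\Re\zeta\le(2i+1)\delta\}$ for $i=1,\dots,N$, and finally $Z^N$ near $L\cap\{\Re\zeta\ge2N\delta\}$. Glue these sequences successively along $C_0,\dots,C_N$ by Lemma \ref{lem:glue}. The resulting sequence has the stated properties.
\end{proof}

Next we move a strongly pseudoconvex boundary in directions parallel to the set to be avoided.

\begin{proposition}\label{prop:noncrit}
Let $\Gamma=\Gamma'\times\C^d\subset\C^n\times\C^d$, with $\Gamma'$ admissible. Let $\rho_0\ge\rho_1$ be smooth functions on $\C^{n+d}$, and put
\[
 \theta=\rho_0-\rho_1,\qquad \rho_\tau=\rho_0-\tau\theta,\qquad K_\tau=\{\rho_\tau\le0\}\qquad(0\le\tau\le1).
\]
Assume that $K_1$ is compact and that $\rho_0,\rho_1$ are strongly plurisubharmonic near $K_1$. Assume also that, for every $\tau$, the partial differential of $\rho_\tau$ along $\C^d$ has no zeros on $K_1\cap\supp\theta$. Let $E\subset\{\rho_0<0\}$ be compact. Then every submanifold near $K_0$ which avoids $\Gamma$ can be approximated on $\mathring E$ by submanifolds of neighborhoods of $K_1$ which avoid $\Gamma$.
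\end{proposition}

\begin{proof}
Fix $\tau_0\in[0,1]$. By compactness, it suffices to pass from $K_\tau$ to $K_{\tau'}$ when $\tau<\tau'$ are both close to $\tau_0$.

Let $b$ be a point of the compact set $Q=\{\rho_{\tau_0}=0\}\cap\supp\theta$. Then $b\notin E$. Choose a coordinate of $\C^d$ in which $\rho_{\tau_0}$ has a nonzero derivative at $b$. Replace it by the Levi polynomial $\zeta$ of $\rho_{\tau_0}$ at $b$, and let $y$ denote the other coordinates, centered at $b$. In the coordinates $(y,\zeta)$, the set $\Gamma$ is locally the product of an admissible set with $\C$. Up to terms of third order, $\rho_{\tau_0}$ is the sum of $\Re\zeta$ and a positive definite hermitian form.

Take a small box $P=\{|y|\le r,\ |\zeta|\le r\}$ disjoint from $E$, and then a small $\epsilon\in(0,r/2)$. The function $v=\rho_{\tau_0}$ has the following properties:
\begin{equation}\label{eq:box}
\begin{gathered}
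 v\text{ is strongly convex on }P,\qquad v<0\text{ on }P\cap\{\zeta=-r/2\},\\
 v>0\text{ on }\partial P\cap\{\Re\zeta\ge-\epsilon\}.
\end{gathered}
\end{equation}
They persist under $\cC^2$-small changes of $v$. Put $V=\mathring P\cap\{\Re\zeta>-\epsilon\}$.

Cover $Q$ by finitely many such sets $V_j\subset P_j$, $j=1,\dots,J$. Choose smooth functions $\chi_j\ge0$ supported in $V_j$, with $\sum\chi_j\le1$ and with equality near $Q$. Set
\[
 v_j=\rho_\tau-(\tau'-\tau)(\chi_1+\dots+\chi_j)\,\theta,\qquad D_j=\{v_j\le0\}\subset K_1.
\]
If $\tau,\tau'$ are close to $\tau_0$, then $D_0=K_\tau$ and $D_J=K_{\tau'}$. Moreover, the $v_j$ satisfy \eqref{eq:box} in every box and are strongly plurisubharmonic near $K_1$. In particular, each $D_j$ is a Stein compact.

Suppose that a submanifold avoiding $\Gamma$ is given near $D_{j-1}$. Put $A=D_j\setminus V_j$ and $L=D_j\cap P_j$. Then $E\subset A\subset D_{j-1}$. By \eqref{eq:box}, $(A,L)$ is a Cartan pair with union $D_j$, and Proposition \ref{prop:convex} applies to $L$ and $K=A\cap L=L\cap\{\Re\zeta\le-\epsilon\}$, with $\zeta_0=-r/2$. Glue the resulting submanifolds near $L$ to the given one near $A$ by Lemma \ref{lem:glue}. We get submanifolds near $D_j$ which avoid $\Gamma$ and converge to the given one near $E$. After $J$ such steps we reach $K_{\tau'}$.
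\end{proof}

\begin{theorem}\label{th:local}
Let $K\subset B$ be compact sets in $\C^n$, with $K$ polynomially convex, and let $\Gamma\subset\C^n$ be admissible. Let $\Sigma\subset\C^n$ be a normally complex submanifold which avoids $\Gamma$ and is complex near $K$. Then there are cobordisms $W^\nu$ over a neighborhood of $B$, avoiding $\Gamma$, such that:
\begin{itemize}
\item[\rm (i)] $W^\nu=\Sigma\times[0,1]$ near $B\times\{0\}$;
\item[\rm (ii)] $W^\nu\to\Sigma\times[0,1]$ near $K\times[0,1]$;
\item[\rm (iii)] the ends $W^\nu_1$ are complex.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a smooth strongly plurisubharmonic exhaustion $\varphi$ of $\C^n$ such that $\varphi<0$ on $K$ and $\Sigma$ is complex near the polynomially convex set $K^+=\{\varphi\le0\}$. Choose compact neighborhoods $K'\subset\{\varphi<0\}$ of $K$ and $B'\supset K'$ of $B$. Fix $m>0$ with $\varphi<m$ on $B'$, and put $B^+=\{\varphi\le m\}$.

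\emph{Step 1: an equation for $\Sigma$.} There is a smooth map $g\colon\C^n\to\C^l$, holomorphic near $K^+$ and vanishing on $\Sigma$, whose differential embeds the normal bundle of $\Sigma$ complex linearly in $\C^l$ near $B^+$. Its components are obtained by cutting off holomorphic generators of the ideal of $\Sigma$ near $K^+$, and finitely many local defining maps away from $K^+$.

Along $\Sigma$, near $B^+$, choose complex linear projections $p(x)$ of $\C^l$ onto the image of $dg_x$. By Theorem B, they can be taken holomorphic near $K^+$; the local choices patch because the projections with a given image form an affine space. By Cartan's extension theorem and a partition of unity, $p$ extends to a smooth matrix function on $\C^n$ which is holomorphic near $K^+$. Put $f=(p,g)$.

Let $O\subset\C^{l\times l}\times\C^l$ be the open set of pairs $(p,g)$ such that $p$ has $k$ eigenvalues with real part $>1/2$ and $l-k$ eigenvalues with real part $<1/2$. The spectral projection $r(p)$ for the first group is holomorphic in $p$. Hence $S=\{r(p)g=0\}$ is a submanifold of $O$. Near $B^+$, the map $f$ is transverse to $S$ along $\Sigma$ and induces the given normal structure. So $\Sigma\cap B^+$ has a bounded open neighborhood $N$ with
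\begin{equation}\label{eq:N}
 \overline N\cap\Gamma=\emptyset,\qquad f(\overline N)\subset O,\qquad
 \overline N\cap f^{-1}(S)=\overline N\cap\Sigma .
\end{equation}

\emph{Step 2: complexification.} On $\C^n\times\C^n\times\C$ we use coordinates $(x,t,\sigma)$, and we write $v=t-\bar x$ and $s=\Re\sigma$. Define
\[
 \iota(x,\tau)=\bigl(x,\ \kappa(\tau)\bar x,\ s(\tau)\bigr),\qquad\tau\in[0,1].
\]
Here $s(\tau)$ and $\kappa(\tau)$ are smooth monotone functions. The first rises from $0$ to $3$ on $[0,1/2]$, the second falls from $1$ to $0$ on $[1/2,1]$, and both are constant otherwise. Thus $\iota(\cdot,0)$ is a totally real embedding, and $\iota(\cdot,1)$ is holomorphic. Put
\[
 T=\bigl(B'\times\{\tau: s(\tau)\le1/2\}\bigr)\cup\bigl(K'\times[0,1]\bigr).
\]
Choose $\epsilon>0$ so small that $\varphi(x)+\epsilon(|x|^2+9)$ is negative on $K'$ and less than $m$ on $B'$. Let $A$ be the compact set of points $(x,t,s)$, with $s$ real, such that
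\[
 \varphi(x)+\epsilon(|v|^2+s^2)\le m,\qquad x\in K^+\ \text{ if }s>1,\qquad v=0\ \text{ if }s<2.
\]
It contains $\iota(T)$.

By the theorems of Weierstrass and Oka--Weil, there are holomorphic polynomial maps $P_\nu(x,t)$ and $Q_\nu(x)$ such that $P_\nu(x,\bar x)\to f(x)$ in $\cC^\infty$ near $B^+$ and $Q_\nu\to f$ near $K^+$. Let $\chi(s)$ be a smooth function which is $0$ for $s\le1$ and $1$ for $s\ge2$. Choose polynomials $\chi_\nu$ that approximate $\chi$ so well that $(\chi_\nu-\chi)(Q_\nu-P_\nu)\to0$ in $\cC^\infty$ on compact subsets of $\C^{2n}\times\R$. Define
\[
 f_\nu(x,t,\sigma)=(1-\chi_\nu(\sigma))P_\nu(x,t)+\chi_\nu(\sigma)Q_\nu(x)+e_\nu,
\]
where the constants $e_\nu\to0$ are chosen so that $f_\nu$ is transverse to $S$. Then $f_\nu\to f(x)$ uniformly on $A$, and $f_\nu\circ\iota\to f(x)$ in $\cC^\infty$ on $T$.

For large $\nu$, by \eqref{eq:N}, the map $f_\nu$ sends the points of $A$ over $\overline N$ into $O$, and those over $\partial N$ into $O\setminus S$. Therefore
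\[
 \cZ_\nu=f_\nu^{-1}(S)\cap(N\times\C^{n+1})
\]
is a submanifold of some neighborhood of $A$, which depends on $\nu$. It avoids $\Gamma\times\C^{n+1}$. Moreover, $\iota^{-1}(\cZ_\nu)\to\Sigma\times[0,1]$ on the interior of $T$ in $\C^n\times[0,1]$.

\emph{Step 3: enlarging the domain.} Fix a large $\nu$, and put
\begin{align*}
 \rho_1&=\varphi(x)-m+\epsilon(|v|^2+s^2)+C(\Im\sigma)^2,\\
 \rho_0&=\rho_1+\theta,\qquad \theta=b(s)+a(s)\,h(|v|^2).
\end{align*}
The functions $a,b,h$ are smooth and nonnegative. We take $a=1$ for $s\le2$ and $a=0$ for $s\ge3$. The function $b$ is nondecreasing, with $b=0$ for $s\le1/2$ and $b=m$ for $s\ge1$. The function $h$ is convex, nondecreasing, and zero near $0$. We choose first $h$ and then the constant $C\ge1$, so that Proposition \ref{prop:noncrit} applies with $d=n+1$.

At a point of $K_0=\{\rho_0\le0\}$ with $s\ge1$ we have $x\in K^+$. At a point of $K_0$ with $s\le2$ we have $h(|v|^2)\le m-\min\varphi$. The same bound holds for $C(\Im\sigma)^2$ on all of $K_0$. So if $h$ grows fast enough and $C$ is large, then $K_0$ lies in the neighborhood of $A$ on which $\cZ_\nu$ is defined.

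The set $K_1=\{\rho_1\le0\}$ is compact, and on it $(x,t,s)$ ranges in a compact set independent of $C$. For fixed $\sigma$, both $\rho_0$ and $\rho_1$ are strongly plurisubharmonic in $(x,t)$, since $\cL|v|^2=|dt|^2+|dx|^2$. Their full Levi forms do not depend on $\Im\sigma$, and $C$ enters only through the term $\frac C2|d\sigma|^2$. Hence both are strongly plurisubharmonic near $K_1$ when $C$ is large.

If $v\ne0$, the derivative of $\rho_\tau$ with respect to $t$ in the direction $v$ is positive. At a point of $\supp\theta$ with $v=0$ we have $s\ge1/2$, and $\partial\rho_\tau/\partial s\ge2\epsilon s>0$. This verifies the hypotheses of Proposition \ref{prop:noncrit}.

Along $\iota$ we always have $v=0$ or $s=3$, so $a(s)h(|v|^2)=0$. By the choice of $\epsilon$,
\[
 \iota(T)\subset\{\rho_0<0\},\qquad \iota(B'\times[0,1])\subset\{\rho_1<0\}.
\]
Proposition \ref{prop:noncrit} now gives a submanifold $\cZ'_\nu$ of a neighborhood of $K_1$ which avoids $\Gamma\times\C^{n+1}$ and is as close to $\cZ_\nu$ as we wish on a neighborhood of $\iota(T)$.

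Translate $\iota$ by a small generic vector of $\{0\}\times\C^{n+1}$. By Sard's theorem, the translated map and its restrictions to the two ends are transverse to $\cZ'_\nu$. The preimage $W^\nu$ of $\cZ'_\nu$ is a cobordism over $\mathring B'$ which avoids $\Gamma$ and satisfies (iii). If the approximations are close enough, then $W^\nu\to\Sigma\times[0,1]$ on the interior of $T$, which gives (ii). Finally, the interpolation of Lemma \ref{lem:patch}, performed near $B\times\{0\}$, gives (i).
\end{proof}

\section{Proof of Theorems \ref{th:domain}, \ref{th:open} and \ref{th:main}}\label{sec:proofs}

Let $X$ be $q$-complete and $k\ge q$. Apply Theorem \ref{th:plates} to the cover given by Lemma \ref{lem:avoid}, and fix the resulting $\psi$ and $\Gamma$. Let $O$ be the open set on which $\psi$ is strongly plurisubharmonic. It contains $X\setminus\mathring\Gamma$.

\begin{defn}
A pair of compact sets $K\subset K'$ in $X$ is \emph{good} if the following holds. For every normally complex submanifold $\Sigma\subset X$ which avoids $\Gamma$ and is complex near $K$, there are cobordisms $W^\nu$ over $X$, avoiding $\Gamma$, such that $W_0^\nu=\Sigma$, each $W_1^\nu$ is complex on a neighborhood of $K'$, and $W^\nu\to\Sigma\times[0,1]$ over $\mathring K$.
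\end{defn}

By concatenation, if $(K,K')$ and $(K',K'')$ are good, then so is $(K,K'')$.

Let $b\in X\setminus\mathring\Gamma$. Choose a small closed coordinate ball $\B=\{|x|\le1\}\subset O$, centered at $b$, which meets only the plates through $b$. There are at most $q-1\le k-1$ of these, and near $\B$ each is defined by plurisubharmonic inequalities. Hence $\Gamma\cap\B$ is admissible.

Take a cutoff function $\chi_0$ supported in $\{|x|<1/2\}$ and equal to one near $b$. If first $C$ and then $C'$ are chosen large, the continuous function
\[
 \phi=\phi_b=\max\{\chi_0\log|x|+C\psi+C',\,-1\}
\]
on $X$ is plurisubharmonic on $O$, equals $-1$ at $b$, and is at least $2$ outside $\{|x|<1/2\}$.

\begin{lemma}\label{lem:bump}
Let $v'\le v$ be smooth exhaustion functions on $X$ which are plurisubharmonic on $O$ and agree outside $\{\phi<0\}$. Then $K=\{v\le0\}$ and $K'=\{v'\le0\}$ form a good pair.
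\end{lemma}

\begin{proof}
Let $\Sigma$ avoid $\Gamma$ and be complex on an open set $U\supset K$. Put $Z=\Sigma\cap U$.

\emph{Step 1: a cobordism supported in $\B$.} The set $K\cap\B$ is polynomially convex. Let $\Gamma^+$ be a small admissible neighborhood of $\Gamma\cap\B$ which $\Sigma$ avoids. Identify a slightly larger open ball with $\C^n$ by a diffeomorphism that is the identity near $\B\cup\Gamma^+$. Theorem \ref{th:local}, applied to $K\cap\B\subset\B$ and $\Gamma^+$, gives cobordisms $W^\nu$ over a neighborhood of $\B$. Their ends $Z_\nu=W^\nu_1$ are complex, avoid $\Gamma^+$, and converge to $Z$ near $K\cap\B$.

Let $\chi$ be a cutoff function supported in $\mathring\B$ and equal to one near $\frac12\B$. For large $\nu$, the map $(x,\tau)\mapsto(x,\chi(x)\tau)$ is transverse to $W^\nu$ near the three sets
\[
 \{\chi(x)\tau=0\},\qquad (K\cap\B)\times[0,1],\qquad \tfrac12\B\times[0,1].
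\]
The same is true of its restrictions to the ends. A small perturbation away from these sets achieves transversality everywhere. The preimage of $W^\nu$ then extends by $\Sigma\times[0,1]$ outside $\B$. We obtain cobordisms over $X$ which start at $\Sigma$, avoid $\Gamma$, and converge to the product over a neighborhood of $K$. Their other ends $\Sigma_\nu$ equal $Z_\nu$ near $\frac12\B$.

The $\Sigma_\nu$ need not be complex where $\chi$ varies, so they must be corrected. Since $K'$ need not have a Stein neighborhood, we do this on a smaller set.

\emph{Step 2: a Stein compact.} We claim that
\[
 D=K'\cap\bigl(\Sigma\cup\{\phi\le1\}\bigr)
\]
is a Stein compact. We have $D\subset O$ and $D\cap\{\phi\ge0\}\subset K$. Choose an open neighborhood $N\Subset O$ of $D$ such that $\overline N\cap\{\phi\ge0\}\subset U$.

By Demailly \cite[Lemma 5]{De}, there is a function $\lambda$ on $U$ which is smooth off $Z$, has logarithmic poles along $Z$, and is locally the sum of a plurisubharmonic function and a smooth one. After adding a multiple of $\psi$ and a constant, $\lambda$ is plurisubharmonic and negative near $\overline N\cap\{\phi\ge0\}$. For $\epsilon>0$ define, on $\overline N$,
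\[
 \mu_\epsilon=\begin{cases}\max\{\phi-1+\epsilon(\lambda-1),\,-1\}&\text{where }\phi\ge0,\\ -1&\text{where }\phi<0,\end{cases}
 \qquad \omega_\epsilon=\max\{v'-\epsilon,\,\mu_\epsilon\}.
\]
Since $\mu_\epsilon=-1$ on $\{\phi<\epsilon\}$, both functions are continuous, and they are plurisubharmonic on $N$. We have $\omega_\epsilon<0$ on $D$, and the compact sets $\{\omega_\epsilon\le0\}$ decrease to $D$ as $\epsilon\searrow0$. So, for small $\epsilon$, the sets $\{\omega_\epsilon<0\}\Subset N$ form a basis of neighborhoods of $D$. Each carries the continuous strongly plurisubharmonic exhaustion $\psi-1/\omega_\epsilon$, and is therefore Stein by Narasimhan \cite{Na}. This proves the claim.

\emph{Step 3: gluing.} The sets
\[
 A=D\cap\{\phi\ge0\}\subset K,\qquad B=K'\cap\{\phi\le1\}\subset\{|x|<1/2\}
\]
form a Cartan pair with union $D$. Their intersection lies in $K\cap\B$, and $Z_\nu\to Z$ on a Stein neighborhood of the latter set. Lemma \ref{lem:glue} gives submanifolds $Z_\nu^*$ near $D$, equal to $\alpha_\nu^{-1}(Z)$ near $A$ and to $\beta_\nu^{-1}(Z_\nu)$ near $B$. They converge to $Z$ near every point of $K$ in their common domain.

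Let $N'$ be an open neighborhood of $D$ which is relatively compact in that domain. The compact set $K'\setminus N'$ lies in $K\setminus Z$. Hence $Z^*_\nu$ is empty near $K'\cap\partial N'$. After replacing $Z^*_\nu$ by $Z_\nu^*\cap N'$, we may regard the $Z_\nu^*$ as submanifolds near $K'$, and they converge to $Z$ near $K$.

Cut off $\beta_\nu-\id$ in the coordinates $x$. This gives diffeomorphisms $\tilde\beta_\nu$ of $X$ which equal $\beta_\nu$ near $B$. They are joined to the identity by isotopies that are supported in $\frac12\B$ and tend to the identity. Since $\Sigma_\nu$ avoids $\Gamma^+$ in $\frac12\B$, the induced cobordisms from $\Sigma_\nu$ to $\tilde\beta_\nu^{-1}(\Sigma_\nu)$ avoid $\Gamma$ for large $\nu$.

The sequences $\tilde\beta_\nu^{-1}(\Sigma_\nu)$ and $Z_\nu^*$ agree near $B$, and both converge to $\Sigma$ near $K$. Lemma \ref{lem:patch} gives further cobordisms, whose ends equal $Z_\nu^*$ near $K\cup B=K'$. These avoid $\Gamma$ for large $\nu$, because they converge to $\Sigma\times[0,1]$ over the compact set outside which they are products. Concatenating the three cobordisms proves the lemma.
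\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $X_c=\{\psi\le c\}$. We first show that $(X_{c'},X_{c''})$ is good whenever $c'<c''$. By compactness, it suffices to do this when both numbers are close to a given $c\in\R$.

Cover the compact set $Q=\{\psi=c\}\setminus\mathring\Gamma$ by finitely many sets $\{\phi_{b_j}<0\}$, $j=1,\dots,J$. Choose smooth functions $\chi_j\ge0$ supported in them, with $\sum\chi_j\le1$ and with equality near $Q$. Put
\[
 v_j=\psi-c'-(c''-c')(\chi_1+\dots+\chi_j),\qquad j=0,\dots,J.
\]
If $c',c''$ are close to $c$, these functions are strongly plurisubharmonic on $O$, and
\[
 \{v_J\le0\}\subset X_{c''}\subset\{v_J\le0\}\cup\mathring\Gamma.
\]
By $J$ applications of Lemma \ref{lem:bump}, the pair $(X_{c'},\{v_J\le0\})$ is good. A normally complex submanifold that avoids $\Gamma$ is empty, and hence complex, on $\mathring\Gamma$. So $(X_{c'},X_{c''})$ is good.

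Now let $\Sigma\subset X$ be a normally complex submanifold. By Lemma \ref{lem:avoid}, it is cobordant to one, $\Sigma_0$, that avoids $\Gamma$. Add a constant to $\psi$ so that $X_0=\emptyset$. Inductively we obtain cobordisms $W^j$ from $\Sigma_j$ to $\Sigma_{j+1}$ which avoid $\Gamma$ and are products near their ends, with $\Sigma_j$ complex near $X_j$. Once $\Sigma_j$ has been chosen, $W^j$ can be taken as close as we wish to $\Sigma_j\times[0,1]$ over $X_{j-1}$.

Place $W^j$ over the interval $[1-2^{-j},1-2^{-j-1}]$. Choose the successive approximations so close that, over each compact set and after this rescaling, the deviations from products are summable in every $\cC^r$ norm, with small tails. Then the $\Sigma_j$ converge to a closed complex submanifold $Z\subset X$, and the closure of the union of the $W^j$ is a cobordism from $\Sigma_0$ to $Z$. Finally, $Z$ misses $\mathring\Gamma$. Hence $\psi|_Z$ is a strongly plurisubharmonic exhaustion, and $Z$ is Stein.
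\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
The realizable classes are the classes of normally complex submanifolds, and cobordant submanifolds have the same class. So the equivalence and the Stein property follow from Theorem \ref{th:main}. Cases (a)--(c) follow from Proposition \ref{prop:real}. For (a) we take $d=n+q-1$, and for (c) we take $N(n)=\prod_{k\le n}N(k,2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:domain}]
Necessity is given by the Pontryagin--Thom construction. For the converse, write $M=\{\rho\le0\}$. For small $\epsilon>0$, the collar neighborhood $X=\{\rho<\epsilon\}$ deformation retracts onto $M$ and has the $q$-convex exhaustion $1/(\epsilon-\rho)$. By Theorem \ref{th:open}, a realizable class, and in particular each class in (a)--(c), is dual to a closed Stein submanifold $Z\subset X$.

By Siu's theorem \cite{Siu}, $Z$ has a Stein neighborhood. On it, choose finitely many holomorphic vector fields that span $TX$ along the compact set $Z\cap M$. By Sard's theorem, the composition of their flows for generic small times moves the part of $Z$ near $M$ to a submanifold transverse to $\partial M$. Its intersection with $M$ has the required properties.
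\end{proof}

\section{Examples}\label{sec:examples}

We first give an application far below the top degree.

\begin{example}
Let $Y$ be a projective manifold of dimension $n$. Let $A\subset Y$ be a connected smooth complete intersection of $q$ hyperplane sections. Then $X=Y\setminus A$ is $q$-complete (see \cite[Section 1]{FSS}). By Theorem \ref{th:open}, for every $u\in H^{2q}(Y;\Z)$ the class $N(n)\,u|_X$ is dual to a closed Stein submanifold $Z\subset X$ of codimension $q$.

The kernel of $H^{2q}(Y;\Q)\to H^{2q}(X;\Q)$ is spanned by the class of $A$. So if $u$ is not of type $(q,q)$, then $Z$ cannot be algebraic. Such classes exist, for instance, on every abelian variety of dimension $n>q$. For $q=2$ we obtain transcendental submanifolds of codimension two in manifolds of arbitrarily large dimension.
\end{example}

We finish with the examples showing that $k\ge q$ is necessary.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
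Let $S=(\C^*)^2$. Since $S$ is Stein, there is a holomorphic line bundle $L\to S$ whose Chern class generates $H^2(S;\Z)=\Z$. Remove the zero section and divide by fibrewise multiplication with the powers of $2$. The result is a threefold $Y$ which is a bundle of elliptic curves over $S$.

As a smooth manifold, $Y=P\times S^1$, where $P$ is the unit circle bundle of $L$. By the Gysin sequence, the map $H^2(S;\Q)\to H^2(P;\Q)$ is zero, the fibres of $P$ are homologous to zero, and $H^1(P;\Q)=\Q^2$. Consequently $H^2(S;\Q)\to H^2(Y;\Q)$ is zero, the elliptic fibres are homologous to zero, and there is a nontorsion class $u_0\in H^2(Y;\Z)$.

Put $m=n-k-2\ge0$. The function
\[
 \rho(z,w)=(\log|z_1|)^2+(\log|z_2|)^2+|w|^2-1
\]
is a strongly plurisubharmonic exhaustion of $S\times\C^m$. The inclusion of $\Omega=\{\rho<0\}$ in $S\times\C^m$ is a homotopy equivalence. Let $Y_0\subset Y\times\C^m$ be the preimage of $\Omega$, and set
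\[
 M=\overline{Y_0}\times\CP^{k-1}.
\]
This domain has dimension $n$. The Levi form of the pullback of $\rho$ has $m+2=n-k\ge n-q+1$ positive eigenvalues, so $M$ is $q$-complete.

In the same way, $Y$ is $2$-complete. Hence $H^2(Y,\cO)=0$ by Andreotti and Grauert \cite{AG}, and $u_0=c_1(L_0)$ for a holomorphic line bundle $L_0\to Y$. Let $E$ be the sum of the pullbacks of $L_0$ and of $k-1$ copies of $\cO(1)$. The projection $\mathring M\to Y_0$ pushes $c_k(E)$ forward to the pullback of $u_0$. If $c_k(E)$ were the class of an analytic cycle with rational coefficients, the direct image of this cycle would be a rational divisor on $Y_0$ with nonzero class.

However, an irreducible hypersurface in $Y_0$ has intersection number zero with every elliptic fibre. It therefore contains each fibre that it meets, and so it is the preimage of a hypersurface in $\Omega$. Thus the class of every rational divisor on $Y_0$ lies in the image of $H^2(\Omega;\Q)$, which is zero. This contradiction completes the proof.
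\end{proof}

\end{document}
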